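\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{example}[definition]{Example}
\newtheorem{algorithm}[definition]{Algorithm}
\newcommand{\bproof}{\noindent{\bf Proof.}\ }
\newcommand{\eproof}{\hspace*{\fill}\rule{1.3ex}{1.3ex}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Xcal}{\mathcal{X}}

\begin{document}

\title{Near-Optimal Constructions of Optical Output-Buffered Switches and Flexible Delay Lines With a Limited Number of Recirculations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An optical packet can be buffered by circulating it through Switches and fiber Delay Lines (SDL), but it survives only a limited number of recirculations. Cheng \emph{et al.} and Huang and Cheng studied this limitation for queues that have a single output link and keep their packets in order. In this paper, we study it for a complete $N\times N$ FIFO output-buffered switch with buffer size $B$. More generally, we treat every $N\times N$ queue in which a packet is assigned a delay of at most $B$ upon its arrival.

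We show that exact emulation with at most $k$ recirculations per packet requires $\Omega(N\log B+(NB)^{1/k})$ fibers and can be achieved with
\[
O\bigl(N\log B+(NB)^{1/k}(\log B)^{O(1)}\bigr)
\]
fibers. The constants are absolute, so the optimal number of fibers is determined up to a polylogarithmic factor for all $N$, $B$, and $k$. In particular, arbitrary online reordering of packets is possible with the exponent $1/k$, whereas recursions of the Clos type give about $2/k$. Moreover, for fixed $k$ and $B\leq N^{k-1-\epsilon}$, the optimal number of fibers is $\Theta(N\log B)$, the same order as with unlimited recirculations. The main idea is to let each recirculation remove one digit of the delay and balance the load at the same time. For this we construct unbalanced expanders that are invariant under shifts of time.
\end{abstract}

\section{Introduction}\label{sec:intro}

A packet switch has to hold back packets that compete for an output link. In an all-optical switch this is done with Switches and fiber Delay Lines (SDL): a packet is sent through a sequence of fibers whose delays add up to its waiting time. Such a construction has two main costs. The number $M$ of fibers determines the size of the crossbar switch. The number $k$ of recirculations, i.e., passes of a packet through the fibers, determines how much power loss and noise the packet accumulates. The basic design question is how small $M$ can be for a given $k$.

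Cheng \emph{et al.}~\cite{PartI} and Huang and Cheng~\cite{PartII} considered this question for linear compressors, linear decompressors, and 2-to-1 FIFO multiplexers. They found the best fiber delays for a self-routing scheme that writes each delay greedily as a sum of fiber delays. For fixed $k$, their constructions reach a maximum delay $B$ with $\Theta(B^{1/k})$ fibers. These queues have one output link and preserve the order of the packets. The delays of successive packets are therefore closely related, and this is what prevents collisions.

This structure is lost when packets may overtake one another, or when the queues of several output links share the fibers. For overtaking traffic, time slot interchanges and flexible delay lines have been built in analogy with the Bene\v{s}, Clos, and Cantor networks~\cite{JLLR94,Flex09}. A nonblocking time slot interchange with about $\sqrt{B}$ fibers and a constant number of passes was given in~\cite{RT03}. A recursion of the Clos type adds two passes for each further digit of the delay, and so its exponent is about $2/k$. For $N\times N$ output-buffered switches, Karol~\cite{Karol93} proposed sharing the fibers among the outputs, with few fibers and few recirculations as explicit goals. Multistage constructions of switches and multiplexers appear in~\cite{SLOB98,CLT04,Feed07}. Kogan and Keslassy~\cite{KK07} studied the number of $2\times2$ switches in a router when recirculations are not limited. Note that a separate multiplexer for each output takes $\Omega(NB^{1/k})$ fibers in total, and at least $N(N-1)$ fibers if $B\geq N-1$. To our knowledge, the optimal exponent was not known for general $k$ in either of the two problems.

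Our contribution is to show that in both problems the optimal number of fibers is
\[
N\log B+(NB)^{1/k},
\]
up to a constant factor in the first term and a polylogarithmic factor in the second. The first term is the cost of storage, and it has to be paid even if $k$ is unlimited. The second term is the cost of the limit on recirculations, and the $N$ ports share it.

The construction has a counterpart in space-division switching, where expanders give networks of depth $k$ with $n$ terminals and about $n^{1+1/k}$ crosspoints~\cite{PY82,FFP88}. Those expanders make independent random choices at every vertex. In an SDL construction the vertices are time slots, and a fiber has the same delay in every slot. Hence we need highly unbalanced expanders of polylogarithmic degree that are invariant under shifts of time. We obtain them by alternating random Cayley graphs~\cite{AR94} with small random expanders of constant degree~\cite{Pinsker73}, over $O(\log\log B)$ levels. The idea of combining a large spectral expander with small random graphs comes from Capalbo \emph{et al.}~\cite{CRVW02} (see also~\cite{Golowich23}). Packets are then routed by a least-loaded rule, which we analyze by a layering argument of the kind used by Azar, Naor, and Rom~\cite{ANR95}.

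Section~\ref{sec:constructions} contains the main theorem and the construction, and Section~\ref{sec:proof} contains the proof of the theorem. Section~\ref{sec:conclusion} discusses what remains open. The lemmas are proved in the appendices.

\section{The Near-Optimal Constructions}\label{sec:constructions}

We begin with the definitions. Time is slotted, packets have a fixed size, a link carries at most one packet per slot, and every system starts empty. We write $[n]=\{1,2,\ldots,n\}$, $\log=\log_2$, and $\Z_W$ for the integers modulo $W$. An interval of times, delays, or digits consists of integers.

\begin{definition}\label{def:SDL}\textbf{(SDL constructions)}
An SDL construction with $M$ fibers is a bufferless crossbar switch in which $M$ outputs are connected back to $M$ inputs by fibers with fixed positive integer delays $d_1,\ldots,d_M$. The other ports are the external links. A packet that enters fiber $i$ at time $t$ returns to the switch at time $t+d_i$, and this counts as one \emph{recirculation}. The connection pattern at time $t$ may depend on the arrivals up to time $t$.
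\end{definition}

A network with several crossbar switches is a special case, since its switches can be merged into one.

\begin{definition}\label{def:flexible}\textbf{(Flexible delay lines)}
An $N\times N$ flexible delay line with maximum delay $B$ has $N$ input links and $N$ output links. A packet arriving at time $t$ carries a label, which consists of an output link and a departure time $s$ with $t\leq s\leq t+B$. The labels are arbitrary, except that no two packets have the same label. Every packet has to leave from its output link at its departure time.
\end{definition}

For $N=1$ this is the flexible delay line of~\cite{Flex09}. It can be operated as any time slot interchange with frames of at most $B/2$ slots.

\begin{definition}\label{def:switch}\textbf{(Output-buffered switches)}
An $N\times N$ FIFO output-buffered switch with buffer size $B$ has one queue for each output link. In each slot, the arriving packets first join the queues of their output links, in the order of their input links. Then the first packet of each nonempty queue departs. Finally, packets beyond the first $B$ of a queue are sent to loss links.
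\end{definition}

Let $M_F(N,B,k)$ and $M_O(N,B,k)$ be the smallest numbers of fibers in SDL constructions that exactly emulate the elements in Definitions~\ref{def:flexible} and~\ref{def:switch}, respectively, for all arrival patterns and with at most $k$ recirculations per packet.

In an output-buffered switch, a packet can be lost only in the slot of its arrival. An accepted packet that finds $\delta$ packets ahead of it departs $\delta\leq B$ slots later. Thus the labels can be computed upon arrival, and
\begin{equation}\label{eq:O-F}
M_O(N,B,k)\leq M_F(N,B,k).
\end{equation}

The fiber delays in our construction are specified by the following tables.

\begin{definition}\label{def:table}\textbf{(Spreading tables)}
Let $W$, $D$, and $A$ be positive integers, let $\eta\geq1$, and let $\Dcal$ be a finite set, whose elements are called digits. Consider a map $r:\Dcal\times[D]\to\Z_W$. A set $T\subseteq\Z_W$ \emph{traps} a pair $(z,x)\in\Z_W\times\Dcal$ if
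\[
|\{y\in[D]:z-r(x,y)\notin T\}|<D/\eta.
\]
We call $r$ an \emph{$(A,\eta)$-spreading table} of width $D$ if every $T\subseteq\Z_W$ with $|T|\leq W/4$ traps at most $|T|/A$ pairs.
\end{definition}

In our application, $T$ is a set of congested slots and the numbers $z-r(x,y)$ are the possible return times of a packet. Note that the bound $|T|/A$ is on the total over all digits. The next lemma, proved in Appendix~\ref{app:table}, shows that the width can nevertheless be far smaller than the number of digits. The parameter $K$ trades a larger width for a smaller $\eta$.

\begin{lemma}\label{lem:table}
Let $b\geq2$, $W\leq2^b$, $A$, and $K$ be positive integers, and suppose that $q=|\Dcal|$ satisfies $2\leq q\leq2^b$. Then there is an $(A,\eta)$-spreading table $r:\Dcal\times[D]\to\Z_W$ with
\begin{equation}\label{eq:table}
\eta=3+3\sqrt{\frac{\log q}{\log(2K)}}
\qquad\text{and}\qquad
D\leq2^{407}AKb^{52}.
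\end{equation}
\end{lemma}

We can now state the main result, which is proved in Section~\ref{sec:proof}.

\begin{theorem}\label{thm:main}
There is an absolute constant $C\geq1$ with the following property. Let $N\geq1$, $B\geq2$, and $k\geq1$. Let $M^*=M_F(N,B,k)$, or let $N\geq2$ and $M^*=M_O(N,B,k)$.

(i) We have
\begin{equation}\label{eq:upper}
M^*\leq C\left(N\log B+(NB)^{1/k}(\log B)^{55}\right).
\end{equation}
For $k\geq2$, this bound is achieved by Algorithm~\ref{alg:main} below, with $N$ rounded up to a power of~$2$.

(ii) We have
\begin{equation}\label{eq:lower}
M^*\geq\frac18\left(N\log B+(NB)^{1/k}\right).
\end{equation}
\end{theorem}

If a packet with departure time $s$ is at the switch at time $t$, we call $\rho=s-t$ its \emph{residual delay}. The algorithm divides the fibers into groups, called \emph{banks}.

\begin{algorithm}\label{alg:main}\normalfont
Given $B\geq2$, $k\geq2$, and a power of two $N$.

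\emph{Step 1. (Scales and blocks)} Let $b=\lfloor\log B\rfloor+1$. Let $Q$ be the smallest power of $2$ with $Q^k\geq NB$, and let $R=\max\{1,Q/N\}$. The set of \emph{scales} is
\[
\Xcal=\{X\in\{1,2,4,\ldots\}:2RX\leq B\}.
\]
For $X\in\Xcal$, let
\begin{equation}\label{eq:nu}
V_X=\max\{1,X/Q\}
\qquad\text{and}\qquad
\nu_X=\frac{8NV_X}{X}+4b.
\end{equation}
The intervals $[iV_X,(i+1)V_X)$, $i\in\Z$, are called \emph{$X$-blocks}. Let $\nu=8N/Q+4b$. Then $\nu_X\geq\nu$, with equality if $X\geq Q$.

\emph{Step 2. (Banks)} There are four types of banks. Each bank of type (b) or (c) has a \emph{target} $W\in\Xcal$, and a packet returning from such a bank is said to be \emph{at scale} $W$.

(a) The \emph{direct bank} serves new packets with $1\leq\rho<2R$. It has $N$ fibers of each delay in $[1,2R)$.

(b) For each $W\in\Xcal$, an \emph{entry bank} with target $W$ serves new packets with $2RW\leq\rho<4RW$. Its parameters are
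\[
\Dcal=[2R,4R),\quad K=1,\quad A=8b^2\min\{N,Q\},\quad\mu=N.
\]

(c) For each $X\in\Xcal$ with $X>Q$, a \emph{middle bank} serves the packets at scale $X$. Its target $W$ is the largest power of $Q$ that is less than $X$, so that $W\geq Q$ and $2W\leq X\leq QW$. Its parameters are
\[
\Dcal=[X/W,3X/W),\quad K=QW/X,\quad A=8b^2,\quad\mu=2K\nu.
\]

(d) For each $X\in\Xcal$ with $X\leq Q$, an \emph{exit bank} serves the packets at scale $X$. It has $\lceil\nu_X\rceil$ fibers of each delay in $[X,3X)$.

For each entry or middle bank, take a table $r$ from Lemma~\ref{lem:table} with the parameters $b$, $W$, $\Dcal$, $A$, and $K$, and represent its values in $[0,W)$. For every $x\in\Dcal$ and $y\in[D]$, the bank has $\lceil\eta\mu/D\rceil$ fibers with delay
\begin{equation}\label{eq:delay}
(x-1)W-r(x,y).
\end{equation}
These are called fibers of digit $x$.

\emph{Step 3. (Routing)} Keep a counter $c_W(I,\tau)$, initially zero, for each scale $W$, each $W$-block $I$, and each time $\tau$. At time $t$, process the packets at the switch one by one in any order. A fiber is \emph{free} if no packet has yet been assigned to it in this slot.

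(i) A packet with $\rho=0$ is sent to its output link.

(ii) A packet served by the direct bank or an exit bank takes a free fiber with delay $\rho$ in that bank.

(iii) Suppose that a packet is served by an entry or middle bank with target $W$. Its digit is $x=\lfloor\rho/W\rfloor$. Let $I$ be the $W$-block that contains its departure time. Among the free fibers of digit $x$ in that bank, the packet takes one whose delay $d$ minimizes $c_W(I,t+d)$. This counter is then increased by one.
\end{algorithm}

Note that every digit is at least $2$, so the delays in \eqref{eq:delay} are positive. In Step~3(iii) we have
\begin{equation}\label{eq:residual}
W\leq\rho-(x-1)W<2W.
\end{equation}
Hence a packet at scale $W$ has its residual delay in $[W,3W)$. It follows that the digit of a packet always belongs to the set $\Dcal$ of its bank, and that the exit banks contain all the delays asked of them. Also, the direct bank and the entry banks cover all delays in $[1,B]$. That a free fiber always exists is shown in Lemma~\ref{lem:routing} below.

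\begin{example}
Suppose that $N\geq8$ is a power of $2$, $B=N^2$, and $k=3$. Then $Q=N$ and $R=1$. A new packet with a delay in $[B/2,B)$ passes the entry bank with target $N^2/4$, which has the two digits $2$ and $3$. Next it passes a middle bank with target $N$, which has $N/2$ digits. Its residual delay is then in $[N,3N)$, and one fiber of an exit bank delivers it. The construction has $N(\log N)^{O(1)}$ fibers. A switch that reserves separate fibers for each output needs at least $N(N-1)$ fibers, since each output may have to store $N-1$ new packets in one slot.
\end{example}

Theorem~\ref{thm:main} tells us when a limit on recirculations is free of cost. It also determines the number of recirculations that a given switch size requires.

\begin{corollary}\label{cor:main}
Fix $\epsilon>0$, and let $C$ and $M^*$ be as in Theorem~\ref{thm:main}.

(i) Fix $k\geq2$. If $B\leq N^{k-1-\epsilon}$, then $M^*=\Theta(N\log B)$, which is the optimal order even without a limit on recirculations. If $B\geq N^{k-1+\epsilon}$, then $M^*/(N\log B)\to\infty$ as $B\to\infty$.

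(ii) Suppose that $B$ is sufficiently large and $M\geq\max\{2CN\log B,B^\epsilon\}$. Let $k_0$ be the smallest integer with $(M+1)^{k_0}>NB$. Then the smallest $k$ with $M_F(N,B,k)\leq M$ is $k_0$ or $k_0+1$.
\end{corollary}

\bproof
(i) In the first case $(NB)^{1/k}\leq N^{1-\epsilon/k}$ and $\log B\leq k\log N$, so the second term in \eqref{eq:upper} is $O(N)$. The first term in \eqref{eq:lower} does not depend on $k$. In the second case $(NB)^{1/k}/N=(B/N^{k-1})^{1/k}$ is at least a fixed positive power of $B$, and we apply \eqref{eq:lower}.

(ii) Lemma~\ref{lem:lower} below shows that $k\geq k_0$ is necessary. Let $a=\log(NB)/\log(M+1)$, so that $a<k_0$ and $a\leq1+1/\epsilon$. For $k=k_0+1$ we have
\[
(NB)^{1/k}\leq(M+1)^{a/(a+1)}\leq(M+1)^{1-1/(2+1/\epsilon)}.
\]
Since $\log B\leq(\log M)/\epsilon$, each of the two terms in \eqref{eq:upper} is at most $M/2$ when $B$ is large.
\eproof

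\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

The main idea of the proof is as follows. Packets that compete for the fibers of one digit are at the switch at the same time and have nearby departure times. Their number is thus controlled by the counters of the preceding recirculation. Bounded counters at one scale, together with the spreading property, in turn force the least-loaded rule to keep the counters bounded at the next scale. This is the content of the following lemma, which is proved in Appendix~\ref{app:routing}.

\begin{lemma}\label{lem:routing}
Suppose that all delays lie in $[0,B]$, at most $N$ packets arrive in any slot, and at most $N$ packets have the same departure time. Then in Algorithm~\ref{alg:main} every counter $c_W(I,\tau)$ is always at most $\nu_W$, and every packet in Step~3(ii) or Step~3(iii) finds a free fiber.
\end{lemma}

For the lower bound it suffices to use traffic with a constant delay. The next lemma is proved in Appendix~\ref{app:lower}. Its first inequality is a multiport storage bound in the spirit of Sarwate and Anantharam~\cite{SA06}.

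\begin{lemma}\label{lem:lower}
Let $M=M_F(N,B,k)$ and $n=N$, or let $N\geq2$, $M=M_O(N,B,k)$, and $n=N-1$. Then
\[
M\geq n\sum_{\delta=1}^{B}\frac1\delta
\qquad\text{and}\qquad
(M+1)^k\geq\binom{M+k}{k}\geq nB+1.
\]
\end{lemma}

\bproof\textbf{(Proof of Theorem~\ref{thm:main})}
(i) By \eqref{eq:O-F}, it suffices to construct a flexible delay line. For $k=1$ we use $N$ fibers of each delay in $[1,B]$, which satisfies \eqref{eq:upper}. Let $k\geq2$. We may assume that $N$ is a power of $2$, since adding unused ports changes the right-hand side of \eqref{eq:upper} by a factor of at most $2$.

The traffic in Definition~\ref{def:flexible} satisfies the assumptions of Lemma~\ref{lem:routing}. Thus no packet is blocked at a fiber. There is no conflict at an output link either, because the labels are distinct. It remains to count the recirculations and the fibers.

A packet in the direct bank makes one recirculation. The target of an entry bank satisfies
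\[
W\leq\frac{B}{2R}\leq\frac{NB}{2Q}<Q^{k-1}.
\]
A middle bank lowers the value of $\lceil\log_QX\rceil$ by one, where $X$ is the scale of the packet, and it is used only if this value is at least $2$. Hence a packet passes one entry bank, at most $k-2$ middle banks, and one exit bank. It then departs at the right time, after at most $k$ recirculations.

To count the fibers, note that $|\Xcal|\leq b-1$, $RN=\max\{N,Q\}$, and $R\min\{N,Q\}=Q$. An entry or middle bank with $q$ digits has at most $q(\eta\mu+D)$ fibers. We have $2\leq q\leq B<2^b$ and $W<2^b$ in every such bank, so Lemma~\ref{lem:table} applies, and $\eta\leq6b$.

\emph{Case 1: The direct bank and the exit banks.} The direct bank has at most $2RN\leq2(N+Q)$ fibers. An exit bank has $X\leq Q$ and $V_X=1$, and so it has at most $2X(\nu_X+1)\leq16N+10bQ$ fibers. The total is $O(Nb+Qb^2)$.

\emph{Case 2: The entry banks.} Here $q=2R$. If $Q\leq N$, then $q=2$ and $\eta=6$, so $q\eta\mu=12N$. If $Q>N$, then $q\eta\mu=2\eta Q\leq12bQ$. By \eqref{eq:table},
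\[
qD\leq2R\cdot2^{407}\cdot8b^2\min\{N,Q\}\cdot b^{52}=2^{411}Qb^{54}.
\]
The total is $O(Nb+Qb^{55})$.

\emph{Case 3: The middle banks.} Here $q=2X/W=2Q/K$. Hence $qD\leq2^{411}Qb^{54}$ again, and
\[
q\eta\mu=4\eta Q\nu\leq32\eta N+96b^2Q.
\]
We bound the sum of $\eta$ over the middle banks. Let $\Delta=\log Q\geq1$, so that $\log q\leq2\Delta$. For the middle banks with a given target, the numbers $\log(2K)$ are distinct elements of $[\Delta]$. By \eqref{eq:table}, their values of $\eta$ add up to at most
\[
\sum_{i=1}^{\Delta}\left(3+3\sqrt{2\Delta/i}\right)\leq(3+6\sqrt2)\Delta\leq12\Delta.
\]
The targets are of the form $Q^j\leq2^b$ with $j\geq1$, so there are at most $b/\Delta$ of them. Thus the sum of $\eta$ over all middle banks is at most $12b$, and the total number of fibers is $O(Nb+Qb^{55})$.

Since $b\leq2\log B$ and $Q<2(NB)^{1/k}$, the three cases together give \eqref{eq:upper}.

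(ii) In Lemma~\ref{lem:lower} we have $n\geq N/2$. Its first inequality gives $M^*\geq n\ln B\geq\frac14N\log B$. Its second inequality gives $2M^*\geq M^*+1\geq(nB)^{1/k}\geq\frac12(NB)^{1/k}$. The average of the two bounds on $M^*$ is \eqref{eq:lower}.
\eproof

\section{Conclusion}\label{sec:conclusion}

We have determined, up to a polylogarithmic factor, the number of fibers needed to emulate an $N\times N$ output-buffered switch or flexible delay line with at most $k$ recirculations. The bounds agree up to a constant factor whenever the term $N\log B$ dominates \eqref{eq:upper}. The construction applies to every discipline that fixes the departure time of a packet upon its arrival. Some assumption of this kind is necessary. In a queue that releases packets on request, such as the priority queues of~\cite{SA06,Tang19}, the first packet must be at the switch in every slot while it waits, so its number of recirculations cannot be bounded.

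The result is asymptotic. The routing rule is deterministic and simple, but the fiber delays come from a probabilistic argument, and we have not optimized the constant $C$ or the exponent $55$. For small $N$ and $k$ of order $\log B$, the earlier multistage constructions remain smaller than ours. It is open whether the polylogarithmic factor in \eqref{eq:upper} can be replaced by $O(k)$.

\appendices

\section{Proof of Lemma~\ref{lem:table}}\label{app:table}

We need two standard facts about random graphs, and include their proofs. The first is a form of the Alon--Roichman theorem~\cite{AR94} for cyclic groups. The second goes back to Pinsker~\cite{Pinsker73}.

\begin{lemma}\label{lem:pool}
Let $b\geq2$, $W\leq2^b$, and $L$ be positive integers. There are $g(1),\ldots,g(L)\in\Z_W$, not necessarily distinct, such that for every $T\subseteq\Z_W$,
\begin{equation}\label{eq:pool}
\sum_{z\in\Z_W}\left(|\{i\in[L]:z-g(i)\in T\}|-\frac{L|T|}{W}\right)^2\leq8bL|T|.
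\end{equation}
\end{lemma}

\bproof
Choose the $g(i)$ independently and uniformly. For a nontrivial character $\chi$ of $\Z_W$, the real and imaginary parts of $\sum_i\chi(g(i))$ are sums of $L$ independent variables with mean zero and values in $[-1,1]$. By Hoeffding's inequality, such a sum exceeds $\lambda$ in absolute value with probability at most $2e^{-\lambda^2/(2L)}$. Take $\lambda^2=4bL$. Since $4\cdot2^be^{-2b}<1$, there is a choice for which $|\sum_i\chi(g(i))|^2\leq8bL$ for every nontrivial $\chi$.

The function $z\mapsto|\{i:z-g(i)\in T\}|$ is the convolution of the indicator of $T$ with the counting measure of the $g(i)$, and its mean is $L|T|/W$. Thus \eqref{eq:pool} follows from Parseval's identity.
\eproof

\begin{lemma}\label{lem:gadget}
Let $p=2400$, and let $m\geq2^{400}$ be an integer. There is a map $\Gamma:[m^4]\times[p]\to[m]$ such that for every $F\subseteq[m]$ with $|F|\leq m^{0.9}$, at most $|F|$ elements $u\in[m^4]$ satisfy
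\begin{equation}\label{eq:gadget}
|\{y\in[p]:\Gamma(u,y)\in F\}|\geq p/20.
\end{equation}
\end{lemma}

\bproof
The claim is trivial for $F=\emptyset$. Choose the values of $\Gamma$ independently and uniformly. For fixed $F$ and $u$, the probability of \eqref{eq:gadget} is at most $2^p(m^{-0.1})^{p/20}=2^{2400}m^{-12}\leq m^{-6}$. Hence, for $1\leq f\leq m^{0.9}$, the probability that some $F$ of size $f$ has $f$ such elements $u$ is at most $m^fm^{4f}m^{-6f}=m^{-f}$. The sum of these probabilities over $f$ is less than $1$.
\eproof

We now prove Lemma~\ref{lem:table}. The table is built in levels. At level $j$ we count trapped pairs with a cap: a residue $z$ contributes at most $\ell_j$, however many pairs are trapped at $z$. Residues that reach the cap are rare, and a shift from Lemma~\ref{lem:pool} makes them rarer still. This allows us to raise the cap to $\ell_j^{3/2}$ while the width grows by a constant factor. Once the cap reaches $q$, it no longer affects the count.

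\emph{Step 1: The construction.} Let
\[
\ell_0=2^{400}Kb^4,\qquad\ell_{j+1}=\lceil\ell_j^{3/2}\rceil,\qquad U_j=[\ell_j^2].
\]
Let $J\geq0$ be the smallest integer with $\ell_J\geq q$, and let
\[
D_0=128\,b\,\ell_0\,22^JA.
\]
We define sets $\Omega_j$ and maps $r_j:U_j\times\Omega_j\to\Z_W$ for $j=0,1,\ldots,J$.

Let $\Omega_0=[D_0]$ and $r_0(u,\omega)=g(\omega)$, where $g$ is given by Lemma~\ref{lem:pool} with $L=D_0$.

For $0\leq j<J$, let $g_j$ be given by Lemma~\ref{lem:pool} with $L=\ell_j$. Since $\ell_{j+1}^2\leq4\ell_j^3\leq\ell_j^4$, Lemma~\ref{lem:gadget} with $m=\ell_j$ and with $m=\ell_j^2$ gives, by restriction, two maps
\[
\Gamma_j:U_{j+1}\times[p]\to[\ell_j]
\qquad\text{and}\qquad
\Gamma'_j:U_{j+1}\times[p]\to U_j.
\]
Let $\Omega_{j+1}=[p]\times[p]\times\Omega_j$ and
\begin{equation}\label{eq:recursion}
r_{j+1}\bigl(u,(y,y',\omega)\bigr)=g_j(\Gamma_j(u,y))+r_j\bigl(\Gamma'_j(u,y'),\omega\bigr).
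\end{equation}
Finally, identify $\Dcal$ with a subset of $U_J$ and $\Omega_J$ with $[D]$, where $D=p^{2J}D_0$. The table $r$ is the restriction of $r_J$ to $\Dcal\times[D]$.

\emph{Step 2: The capped count.} Fix $T\subseteq\Z_W$ with $|T|\leq W/4$. Let $\theta_j=\frac12(17/20)^j$, and let $S_j$ be the set of pairs $(z,u)\in\Z_W\times U_j$ such that
\[
|\{\omega\in\Omega_j:z-r_j(u,\omega)\notin T\}|<\theta_j|\Omega_j|.
\]
For a set $S$ of pairs, write $S(z)=\{u:(z,u)\in S\}$. Let
\[
\sigma_j=\sum_{z\in\Z_W}\min\{|S_j(z)|,\ell_j\}.
\]
We show by induction on $j$ that
\begin{equation}\label{eq:sigma}
\sigma_j\leq22^{j-J}|T|/A,\qquad j=0,1,\ldots,J.
\end{equation}

If $S_0(z)\neq\emptyset$, then $z-g(\omega)\in T$ for more than $D_0/2$ values of $\omega$. Since $D_0|T|/W\leq D_0/4$, it follows from \eqref{eq:pool} that there are at most $128b|T|/D_0$ such residues $z$. Each contributes at most $\ell_0$ to $\sigma_0$. This proves \eqref{eq:sigma} for $j=0$.

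Assume that \eqref{eq:sigma} holds for some $j<J$. In particular, $\sigma_j\leq W$. Write $L=\ell_j$, and let
\[
H=\{z:|S_j(z)|\geq L\}
\]
be the set of residues that reach the cap. Then
\begin{equation}\label{eq:H}
L|H|\leq\sigma_j\leq W.
\end{equation}
Define three subsets of $\Z_W\times U_{j+1}$:
\begin{align*}
E&=\{(z,u):z\notin H,\text{ and }\Gamma'_j(u,y')\in S_j(z)\text{ for at least }p/20\text{ values of }y'\},\\
E_1&=\{(z,u):(z-g_j(\Gamma_j(u,y)),u)\in E\text{ for at least }p/20\text{ values of }y\},\\
E_2&=\{(z,u):z-g_j(\Gamma_j(u,y))\in H\text{ for at least }p/20\text{ values of }y\}.
\end{align*}

We first check that
\begin{equation}\label{eq:inclusion}
S_{j+1}\subseteq E_1\cup E_2.
\end{equation}
Suppose that $(z,u)\notin E_1\cup E_2$. For at least $18p/20$ values of $y$, the residue $z'=z-g_j(\Gamma_j(u,y))$ satisfies $z'\notin H$ and $(z',u)\notin E$. For each such $y$, at least $19p/20$ values of $y'$ give $(z',\Gamma'_j(u,y'))\notin S_j$. For each such pair $(y,y')$, it follows from \eqref{eq:recursion} that $z-r_{j+1}(u,(y,y',\omega))\notin T$ for at least $\theta_j|\Omega_j|$ values of $\omega$. Since $\frac{18}{20}\cdot\frac{19}{20}\theta_j\geq\theta_{j+1}$, we have $(z,u)\notin S_{j+1}$.

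Next we bound $E_1$. If $z\notin H$, then $|S_j(z)|<L\leq(L^2)^{0.9}$, and Lemma~\ref{lem:gadget} for $\Gamma'_j$ gives $|E(z)|\leq|S_j(z)|$. Hence $|E|\leq\sigma_j$. For each fixed $y$, the map $(z,u)\mapsto(z-g_j(\Gamma_j(u,y)),u)$ is a bijection of $\Z_W\times U_{j+1}$. By counting triples $(z,u,y)$, we obtain $(p/20)|E_1|\leq p|E|$, and so
\begin{equation}\label{eq:E1}
|E_1|\leq20\sigma_j.
\end{equation}

To bound $E_2$, let $F_z=\{i\in[L]:z-g_j(i)\in H\}$. We distinguish two kinds of residues.

\emph{Case 1: $|F_z|\leq L^{0.9}$.} Lemma~\ref{lem:gadget} for $\Gamma_j$ gives $|E_2(z)|\leq|F_z|$. By \eqref{eq:H}, the sum of $|E_2(z)|$ over these residues is at most $\sum_z|F_z|=L|H|\leq\sigma_j$.

\emph{Case 2: $|F_z|>L^{0.9}$.} By \eqref{eq:H} we have $L|H|/W\leq1\leq L^{0.9}/2$. Thus \eqref{eq:pool} shows that the number of these residues is at most
\[
\frac{8bL|H|}{(L^{0.9}/2)^2}=32bL^{-0.8}|H|.
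\]
For each of them, $\min\{|E_2(z)|,\ell_{j+1}\}\leq2L^{1.5}$. The sum over these residues is therefore at most $64bL^{0.7}|H|\leq L|H|\leq\sigma_j$, where we used $L^{0.3}\geq\ell_0^{0.3}\geq64b$.

From \eqref{eq:inclusion}, \eqref{eq:E1}, and the two cases, we have
\[
\sigma_{j+1}\leq|E_1|+\sum_{z\in\Z_W}\min\{|E_2(z)|,\ell_{j+1}\}\leq22\sigma_j.
\]
This completes the induction.

\emph{Step 3: The parameters.} If $J\geq1$, then $q>\ell_{J-1}\geq\ell_0^{(3/2)^{J-1}}$. Hence, for every $J\geq0$,
\begin{equation}\label{eq:J}
(3/2)^J\leq\max\left\{1,\frac{3\log q}{2\log\ell_0}\right\}\leq b.
\end{equation}
Since $(20/17)^2<3/2$ and $\ell_0\geq2K$, it follows that $1/\theta_J\leq2(3/2)^{J/2}\leq\eta$. Thus every pair trapped by $T$ belongs to $S_J$. At most $q\leq\ell_J$ pairs are trapped at any residue, and so \eqref{eq:sigma} shows that $T$ traps at most $\sigma_J\leq|T|/A$ pairs. The table $r$ was chosen independently of $T$, so it is an $(A,\eta)$-spreading table.

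Finally, $22p^2=126{,}720{,}000<(3/2)^{47}$. By \eqref{eq:J},
\[
D=128\,b\,\ell_0A\,(22p^2)^J\leq2^{407}AKb^5\cdot b^{47},
\]
which is the bound in \eqref{eq:table}.
\eproof

\section{Proof of Lemma~\ref{lem:routing}}\label{app:routing}

For the purpose of the proof, we discard any packet that finds no free fiber, so that the algorithm is defined for all arrival patterns. We will see that no packet is discarded.

Fix an arrival pattern. We prove the bound on the counters by downward induction on the scale. Let $W\in\Xcal$, and assume that the counters of every scale $X>W$ never exceed $\nu_X$. The assumption is vacuous for the largest scale. The banks with target $W$ are one entry bank and some middle banks that serve scales $X>W$. There are at most $b$ of them.

\emph{Step 1: The traffic offered to a bank.} Let $\kappa=N$ for the entry bank and $\kappa=\nu$ for a middle bank. We claim that each bank with target $W$ has the following properties.

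(P1) In any slot, it serves at most $\mu$ packets with a given digit.

(P2) In any slot, it serves at most $\kappa$ packets whose departure times lie in a given $W$-block.

(P3) We have $\kappa/A\leq\nu_W/(8b^2)$.

For the entry bank, (P1) and (P2) hold because at most $N$ packets arrive in a slot. Property (P3) holds because $8b^2\kappa/A=\max\{1,N/Q\}\leq\nu\leq\nu_W$.

Now consider the middle bank that serves scale $X$. The packets that it serves at time $t$, and whose departure times lie in an $X$-block $I'$, are exactly those counted by $c_X(I',t)$. By the induction hypothesis, there are at most $\nu_X=\nu$ of them. Every $W$-block is contained in an $X$-block, which gives (P2). The packets with digit $x$ at time $t$ have their departure times in $[t+xW,t+(x+1)W)$. This interval has length $W=KV_X$, so it meets at most $K+1\leq2K$ of the $X$-blocks. This gives (P1). Property (P3) holds because $8b^2\kappa/A=\nu\leq\nu_W$.

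Each digit has at least $\eta\mu\geq\mu$ fibers. By (P1), no packet is discarded at a bank with target $W$.

\emph{Step 2: The packets that raise a high counter.} Fix a $W$-block $I$. At most $NV_W$ packets have their departure times in $I$, and each of them passes a bank with target $W$ at most once. Let $c(\tau)$ be the final value of $c_W(I,\tau)$. Then $\sum_\tau c(\tau)\leq NV_W$. Let
\[
T_h=\{\tau:c(\tau)\geq h\}
\qquad\text{and}\qquad
h_0=\lceil4NV_W/W\rceil.
\]
For every integer $h\geq h_0$ we have $|T_h|\leq NV_W/h_0\leq W/4$. We claim that
\begin{equation}\label{eq:excess}
\sum_\tau\max\{c(\tau)-h,0\}\leq\frac{\nu_W}{4b}|T_h|,\qquad h\geq h_0.
\end{equation}

Call a packet \emph{high} if it raises one of the counters $c_W(I,\tau)$ to a value greater than $h$. The left-hand side of \eqref{eq:excess} is the number of high packets. Let $T$ be the image of $T_h$ in $\Z_W$, so that $|T|\leq|T_h|\leq W/4$.

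Consider a high packet that is served by a given bank with target $W$ at time $t$. Let $x$ be its digit, and let $z=t+(x-1)W$. By \eqref{eq:delay}, the fibers of digit $x$ would return the packet at the times $z-r(x,y)$. Suppose that $T$ does not trap $(z\bmod W,x)$. Then at least
\[
\frac{D}{\eta}\left\lceil\frac{\eta\mu}{D}\right\rceil\geq\mu
\]
of these fibers would return it at times outside $T_h$. By (P1), at most $\mu-1$ other packets use fibers of digit $x$ in this slot, so one of these fibers is free. Counters never decrease, and so the counter that belongs to this fiber is currently less than $h$. By Step~3(iii) of the algorithm, the packet then raises a counter to at most $h$, which is a contradiction. Therefore $T$ traps $(z\bmod W,x)$.

We now count the high packets of this bank that correspond to one trapped pair. If $s\in I$ is the departure time of such a packet, then $W\leq s-z<2W$ by \eqref{eq:residual}. Thus $z$ lies in an interval that depends only on $I$ and contains $V_W+W-1\leq2W$ integers. The residue of $z$ leaves at most two choices for $z$. The values of $z$ and $x$ determine $t$, and by (P2) there are at most $\kappa$ packets for each $t$.

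There are at most $|T_h|/A$ trapped pairs. By (P3), the number of high packets in this bank is at most
\[
\frac{2\kappa|T_h|}{A}\leq\frac{\nu_W}{4b^2}|T_h|.
\]
Summing over the at most $b$ banks with target $W$ proves \eqref{eq:excess}.

\emph{Step 3: The bound on the counters.} Let $\gamma=\lceil\nu_W/(2b)\rceil$. The left-hand side of \eqref{eq:excess} is at least $\gamma|T_{h+\gamma}|$, and hence
\[
|T_{h+\gamma}|\leq|T_h|/2,\qquad h\geq h_0.
\]
It follows that $|T_{h_0+b\gamma}|\leq2^{-b}W/4<1$, so this set is empty. By \eqref{eq:nu}, for every $\tau$,
\[
c(\tau)<h_0+b\gamma\leq\left(\frac{4NV_W}{W}+1\right)+\left(\frac{\nu_W}{2}+b\right)\leq\nu_W.
\]
This completes the induction. By Step~1, it also shows that no packet is discarded at any entry or middle bank.

The direct bank serves at most $N$ packets in a slot and has $N$ fibers of each delay. In the exit bank of scale $X$, the packets that ask for the same delay in the same slot have the same departure time. They are counted by a single counter of scale $X$, so there are at most $\nu_X$ of them. Hence no packet is discarded at these banks either.
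\eproof

\section{Proof of Lemma~\ref{lem:lower}}\label{app:lower}

Consider a construction with $M$ fibers, and fix $\delta\in[B]$. There is an arrival pattern in which, from some time on, every slot brings $n$ packets with delay exactly $\delta$. For a flexible delay line, let input $i$ send a packet with delay $\delta$ to output $i$ in every slot. For an output-buffered switch, let input $i$ send a packet to output $i$ in every slot, for $i\in[N-1]$. In addition, let input $N$ send $\delta$ packets to each of these outputs and then stop. Each of the $N-1$ queues then holds $\delta$ packets at the end of every slot, so all later packets are accepted and have delay $\delta$.

Once this pattern has lasted for $\delta$ slots, the fibers contain $n\delta$ packets with delay $\delta$ at the end of each slot. Such a packet can use only fibers with delay at most $\delta$, and fiber $i$ holds at most $d_i$ packets. Therefore
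\[
P_\delta:=\sum_{i:d_i\leq\delta}d_i\geq n\delta,\qquad\delta\in[B].
\]
With $P_0=0$, the number of fibers with delay exactly $\delta$ is $(P_\delta-P_{\delta-1})/\delta$. Summation by parts gives the first inequality:
\[
M\geq\sum_{\delta=1}^{B}\frac{P_\delta-P_{\delta-1}}{\delta}
=\frac{P_B}{B}+\sum_{\delta=1}^{B-1}\frac{P_\delta}{\delta(\delta+1)}
\geq n\sum_{\delta=1}^{B}\frac1\delta.
\]

For the second inequality, consider the $nL$ packets that arrive during $L$ consecutive slots of the same pattern. Each uses a nonempty multiset of at most $k$ fibers with total delay $\delta$. The packets that use the same multiset all enter a common fiber within a period of $L+\delta$ slots, so there are at most $L+\delta$ of them. Hence there are at least $nL/(L+\delta)$ multisets of at most $k$ fibers with total delay $\delta$. Letting $L\to\infty$, we see that there are at least $n$.

Summing over $\delta\in[B]$ and adding the empty multiset, we obtain at least $nB+1$ multisets of at most $k$ fibers. The number of all such multisets is $\binom{M+k}{k}\leq(M+1)^k$.
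\eproof

\end{document}
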